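\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\N}{\mathscr{N}}
\newcommand{\1}{\mathbf{1}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{Equivalent martingale measures for moving averages driven by general L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an explicit necessary and sufficient condition for a moving average to admit an equivalent martingale measure when the driving L\'evy process has jumps of both signs. Nothing is assumed about the moments, tails, support or variation of the driver. For one-sided jumps a further obstruction appears, and we characterize it under a regularity assumption on either the L\'evy measure or the kernel. In particular, the problem is solved for every stable driver, whatever its index and skewness, and every stationary L\'evy-driven Ornstein--Uhlenbeck process admits an equivalent martingale measure.

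The proofs replace exponential moment conditions by Volterra inequalities under stopped changes of measure.
\end{abstract}

\section{Introduction and a main result}\label{sec:intro}

Whether a given process can be made a local martingale by an equivalent change of measure is an old question, closely tied to the absence of arbitrage through the work of Delbaen and Schachermayer \cite{DS}. General criteria can be found in \cite{CFY,KS,KL,LM}. They typically ask for exponential moments or growth bounds, and it is hard to extract exact conditions from them for a process that is neither Markovian nor Gaussian. This paper provides exact conditions for L\'evy-driven moving averages.

Let $L=(L_t)_{t\in\R}$ be a non-deterministic L\'evy process on $(\Omega,\F,\PP)$ with $L_0=0$, Gaussian component $c\ge0$ and L\'evy measure $F$. Let $(\F_t)_{t\geq 0}$ be the usual augmentation of $\sigma(L_s:-\infty<s\le t)$, fix $T>0$, and put
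\begin{equation}\label{MA}
X_t=\int_{-\infty}^t\varphi(t-s)\,dL_s .
\end{equation}
Here $\varphi:\R_+\to\R$ is a Borel function, not a.e.\ zero, for which the integral exists in the sense of \cite{RR}. An \emph{equivalent martingale measure} (EMM) is a probability measure $\QQ\sim\PP$ under which a version of $(X_t)_{t\in[0,T]}$ is a local martingale. We call $\varphi$ absolutely continuous if it agrees a.e.\ with a function that is absolutely continuous on compact subintervals of $\R_+$, and $\varphi(0)$ then refers to that function. Throughout, $0\cdot\infty=0$ and
\[
\Phi(y)=|y|\wedge y^2 .
\]

When $L$ is a Brownian motion, Cheridito \cite[Theorem~4.5]{Ch}, building on Knight \cite{Kn}, proved that an EMM exists exactly when $\varphi$ is absolutely continuous, $\varphi(0)\ne0$ and $\varphi'\in L^2$. For drivers with jumps, the most general result known to us is the following \cite[Theorem~1.2]{BNP}.

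\begin{theorem}[Basse-O'Connor, Nielsen and Pedersen]\label{thm:BNP}
Let $L$ have unbounded variation. Assume that $\E[L_1^2]<\infty$, or that $F((-x,x)^c)$ varies regularly at $\infty$ with index in $[-2,-1)$. If the support of $F$ is unbounded above and below, then an EMM exists exactly when $\varphi$ is absolutely continuous, $\varphi(0)\ne0$ and
\begin{equation}\label{old}
c\int_0^\infty\varphi'(u)^2du+\int_0^\infty\!\!\int_\R\Phi(x\varphi'(u))\,F(dx)\,du<\infty .
\end{equation}
If $F$ has compact support and charges both half-lines, these conditions suffice when $\varphi'$ is also bounded.
\end{theorem}

We remove every assumption on $L$ except that it has jumps of both signs, and we remove the boundedness of $\varphi'$. In this generality \eqref{old} is no longer the right condition. For $\Psi:\R\to\R_+$ and $g:\R_+\to\R$ define
\[
\N_\Psi(g)=\sum_{n=0}^\infty\int_\R\Big(1\wedge\int_n^{n+1}\Psi(xg(u))\,du\Big)F(dx).
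\]

\begin{theorem}\label{thm:main}
Let $X$ be given by \eqref{MA}.
\begin{enumerate}[(i)]
\item For any $L$, if $X$ admits an EMM, then
\begin{equation}\label{K}
\varphi\text{ is absolutely continuous},\quad\varphi(0)\ne0,\quad c\|\varphi'\|_2^2+\N_\Phi(\varphi')<\infty .
\end{equation}
\item If $F$ charges both $(-\infty,0)$ and $(0,\infty)$, then \eqref{K} is also sufficient. The EMM can be chosen so that $(X_t)_{t\in[0,T]}$ is a square integrable martingale.
\end{enumerate}
\end{theorem}

The sign assumption in (ii) cannot be dropped. Section~\ref{sec:further} identifies the additional conditions needed for one-sided jumps. Together, the results settle the stable case, of which \cite[Corollary~1.3]{BNP} treats the symmetric drivers of index $\alpha>1$. Write $\|\cdot\|_{p,n}$ for the norm of $L^p([n,n+1])$, and $\|\cdot\|_{\exp,n}$ for the Luxemburg norm on $[n,n+1]$ associated with $e^y-1-y$.

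\begin{corollary}\label{cor:stable}
Let $L$ be $\alpha$-stable with $\alpha\in(0,2)$ and arbitrary skewness and drift. Then $X$ admits an EMM if and only if $\varphi$ is absolutely continuous, $\varphi(0)\ne0$, and $k=\varphi'/\varphi(0)$ satisfies the following conditions.
\begin{center}\small
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{c|l|p{5.6cm}}
 & For every skewness & In addition, for one-sided jumps\\ \hline
$\alpha>1$ & $k\in L^\alpha(\R_+)$ & $\sum_n\|k^+\|_{\alpha/(\alpha-1),n}^\alpha<\infty$\\
$\alpha=1$ & $\sum_n\int_n^{n+1}|k|\log\big(e+\frac{|k|}{\|k\|_{1,n}}\big)du<\infty$ & $\sum_n\|k^+\|_{\exp,n}<\infty$, and $e^{xk}$ is locally integrable for all $x>0$\\
$\alpha<1$ & $\sum_n\|k\|_{1,n}^\alpha<\infty$ & $k\le0$ a.e.
\end{tabular}
\end{center}
\end{corollary}

To remove the drift of $X$ we add jumps at a rate proportional to it, essentially as in \cite[Theorem~2.1, case (h1)]{BNP}. There the martingale property of the density is deduced from exponential moments, which is why bounded jumps and a bounded $\varphi'$ are needed. We estimate the drift under the stopped measures instead. This device is well known, see \cite{CFY,KL} and, for Hawkes processes, \cite{SH}. Since the drift is linear in the noise, first moments are enough. Those can be produced by changing the Poisson intensity on a set of finite measure, in the past as well as in the future.

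Section~\ref{sec:further} states the results for one-sided jumps and a characterization of the semimartingale property. Section~\ref{sec:prel} collects the known facts that we use, and Section~\ref{sec:proofs} contains the proofs.

\section{Further main results}\label{sec:further}

If all jumps have the same sign we may, by passing to $-L$, assume that
\begin{equation}\label{onesided}
F\ne0\quad\text{and}\quad F((-\infty,0))=0 .
\end{equation}
This case is left open in the closing remark of \cite{BNP}. A positive drift can now be removed only by suppressing jumps or by shifting the Gaussian part. When $L$ has unbounded variation, the cost of doing so is measured by
\[
H(y)=\sup_{\theta\ge0}\{\theta y-\psi(\theta)\},\qquad\psi(\theta)=\frac{c\theta^2}2+\int_{(0,1]}(e^{-\theta x}-1+\theta x)F(dx).
\]
We have $\psi'(0)=0$, $\psi''>0$ and $\psi'(\infty)=\infty$. Hence $H$ is finite, convex and nondecreasing, it vanishes on $(-\infty,0]$, and $H(y)=O(y^2)$ as $y\to0$.

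\begin{theorem}\label{thm:UV}
Let $L$ have unbounded variation and satisfy \eqref{onesided}. When \eqref{K} holds, put $k=\varphi'/\varphi(0)$.
\begin{enumerate}[(i)]
\item Suppose that $G=1+H$ is submultiplicative, that is, for some $C_0\geq1$,
\begin{equation}\label{S}
G(y+z)\le C_0G(y)G(z),\qquad y,z\in\R .
\end{equation}
Then $X$ admits an EMM if and only if \eqref{K} holds and
\begin{equation}\label{H}
\N_H(k)<\infty,\qquad\int_n^{n+1}H(xk(u))\,du<\infty\quad\text{for all $n$ and $F$-a.e.\ }x .
\end{equation}
\item Without \eqref{S}, condition \eqref{K} is sufficient provided that $\varphi'$ is absolutely continuous and $c\|\varphi''\|_2^2+\N_\Phi(\varphi'')<\infty$.
\end{enumerate}
In both cases the EMM can be chosen so that $X$ is a square integrable martingale.
\end{theorem}

\begin{remark}\label{rem:S}
Write $\asymp$ for two-sided bounds up to positive constants. Condition \eqref{S} holds in each of the following cases.
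\begin{enumerate}[(a)]
\item If $c>0$, then $\psi(\theta)\asymp\theta^2$ and $H(y)\asymp(y^+)^2$.
\item If $c=0$ and $F(dx)\asymp x^{-1-\alpha}dx$ near $0$ with $\alpha\in(1,2)$, then $\psi(\theta)\asymp\theta^\alpha$ for large $\theta$, and $G(y)\asymp1+(y^+)^{\alpha/(\alpha-1)}$.
\item If $c=0$ and $F(dx)=(\eta x^{-2}+O(x^{-1}))dx$ near $0$ with $\eta>0$, then $\psi'(\theta)=\eta\log\theta+O(1)$ for large $\theta$, and $G(y)\asymp e^{y^+/\eta}$.
\end{enumerate}
This covers the stable and exponentially tempered stable drivers of unbounded variation. Condition \eqref{S} also holds whenever $\liminf_{\theta\to\infty}\psi(2\theta)/\psi(\theta)>2$. Indeed, then $\psi(l\theta)\ge2l\psi(\theta)-C$ for some $l,C>0$, so that $H(2y)\le2lH(y)+C$.
\end{remark}

\begin{example}
Let $L$ be $\alpha$-stable with $\alpha\in(1,2)$ and one-sided jumps, and let $\varphi_\pm(t)=(1\pm t^\eta)e^{-t}$ with $\eta\in(0,1)$. Both kernels satisfy \eqref{K}, and also \eqref{old}, exactly when $\eta>1-1/\alpha$. By Corollary~\ref{cor:stable}, an EMM exists for $\varphi_-$ throughout this range. For $\varphi_+$ it exists if and only if $\eta>1/\alpha$.
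\end{example}

\begin{example}
If $c>0$ and $\E[L_1^2]<\infty$, then \eqref{H} follows from \eqref{K}. With heavy tails, however, a Brownian component need not be able to absorb the drift. Let $L$ be a Brownian motion plus an independent spectrally positive $\alpha$-stable process, $\alpha\in(1,2)$. Then \eqref{H} reads $\sum_n\|k^+\|_{2,n}^\alpha<\infty$. Take
\[
\varphi(t)=e^{-t}-\int_t^\infty\sum_{n\ge1}2^n\1_{[n,\,n+4^{-n}n^{-2/\alpha}]}(u)\,du .
\]
Then $\varphi(0)>0$ and $\varphi'\in L^2\cap L^\alpha$, so \eqref{K} holds. But $\|k^+\|^\alpha_{2,n}\asymp1/n$, so there is no EMM.
\end{example}

It remains to consider subordinators with an arbitrary drift. For these put
\[
J(z)=\sup_{\theta\ge0}\{\Lambda(\theta)-\theta z\},\quad z\ge0,\qquad\Lambda(\theta)=\int(1-e^{-\theta x})F(dx).
\]
The function $J$ is nonincreasing and finite on $(0,\infty)$, and $J(0)=F(\R)$.

\begin{theorem}\label{thm:BV}
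Let $L$ have bounded variation and satisfy \eqref{onesided}. If $X$ admits an EMM, then \eqref{K} holds and $k=\varphi'/\varphi(0)$ satisfies
\begin{equation}\label{M}
k\le0\text{ a.e.}\quad\text{and}\quad F(\R)\cdot\mathrm{Leb}(k<0)=\infty .
\end{equation}
Conversely, assume \eqref{K}, \eqref{M} and one of the following:
\begin{enumerate}[(a)]
\item $J(z/2)\le C(1+J(z))$ for some $C$ and all $z>0$;
\item $k\le-\varepsilon$ a.e.\ on some non-empty open interval, for some $\varepsilon>0$.
\end{enumerate}
Then there is an EMM under which $X$ is a square integrable martingale.
\end{theorem}

Assumption (a) holds for compound Poisson, gamma, stable and exponentially tempered stable subordinators, since $J$ is then bounded or grows logarithmically or like a power at $0$. Under \eqref{M}, assumption (b) holds whenever $\varphi'$ is continuous. For smooth kernels, therefore, the driver can be arbitrary. We record the basic instance.

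\begin{corollary}\label{cor:OU}
Let $\varphi(t)=e^{-\lambda t}$ with $\lambda>0$. Then $X$ admits an EMM for every non-deterministic L\'evy process $L$ for which \eqref{MA} exists.
\end{corollary}

Here \eqref{old} fails as soon as $\E|L_1|=\infty$. Our last result removes the tail assumptions from the semimartingale criterion of Basse-O'Connor and Rosi\'nski \cite[Corollary~4.8]{BR16} for the processes \eqref{MA}.

\begin{theorem}\label{thm:semi}
Let $L$ have unbounded variation. Then $(X_t)_{t\in[0,T]}$ is a semimartingale if and only if $\varphi$ is absolutely continuous and $c\|\varphi'\|_2^2+\N_\Phi(\varphi')<\infty$.
\end{theorem}

The proof builds on \cite{BR13,BR16}. Related criteria for integrability and absolute continuity of the paths of symmetric stable and infinitely divisible processes were obtained in \cite{BS,NS}.

\begin{remark}
The existence of an EMM is not decided here when all of the following hold: the jumps are one-sided, $c=0$, the L\'evy measure fails \eqref{S} (respectively Theorem~\ref{thm:BV}(a)), and the kernel fails the assumption of Theorem~\ref{thm:UV}(ii) (respectively Theorem~\ref{thm:BV}(b)). For such pairs $(L,\varphi)$ we obtain only necessary conditions.
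\end{remark}

\section{Preliminaries}\label{sec:prel}

We use the notation of \cite{JS}. Let $\chi(x)=x\1_{\{|x|\le1\}}$ and let $b$ be the drift of $L$ relative to $\chi$. Let $B$ be the Gaussian part of $L$, so that $\langle B\rangle_t=ct$. Let $\mu$ be the jump measure of $L$ on $\R\times\R$ and $\nu(ds,dx)=ds\,F(dx)$. For a Borel function $f$ with $\int(1\wedge f^2)d\nu<\infty$ put
\[
I(f)=\int\chi(f)\,d(\mu-\nu)+\int(f-\chi(f))\,d\mu .
\]
If $g$ is $L$-integrable, then $\int g\,dL$ and $\int g\,dB+I(xg(s))$ differ by a constant. The symbol $*$ denotes integration over $(0,t]\times\R$ against a random measure, and $(g\star h)(t)=\int_0^tg(t-s)h(s)ds$.

For a probability measure $R\sim\PP$, let $\nu^R$ be the $R$-compensator of $\mu$ on $(0,T]\times\R$, and let $B^R$ be the continuous martingale part of $L$ under $R$. Splitting a predictable function $W$ at $|W|=1$ gives
\begin{equation}\label{L1}
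\E_R|W*(\mu-\nu^R)_T|\le1+3\,\E_R[\Phi(W)*\nu^R_T].
\end{equation}
The same bound holds for compensated Poisson integrals over $\R\times\R$.

Given a predictable process $\beta$ and a predictable function $\zeta>0$, set
\[
K_t=c\int_0^t\beta_s^2ds+\Phi(\zeta-1)*\nu_t^R,\qquad Z=\mathscr E\big(\beta\cdot B^R+(\zeta-1)*(\mu-\nu^R)\big).
\]
We call $K$ the \emph{cost} of $(\beta,\zeta)$. If $K_T<\infty$ a.s., then $Z$ is a strictly positive $R$-local martingale. If $K_T$ is bounded, then $Z$ is a martingale \cite[Th\'eor\`eme~II.5]{LM}. When $Z$ is a martingale, we call $Z_T\cdot R$ the \emph{tilt} of $R$ by $(\beta,\zeta)$. The tilt agrees with $R$ on $\F_0$. Under it, $\mu$ has compensator $\zeta\nu^R$ and $B^R-c\int_0^\cdot\beta_sds$ is a Brownian motion with variance $c$.

Suppose that $K_T<\infty$ a.s., and let $\tau_n\le T$ be stopping times such that each $K_{\tau_n}$ is bounded. With $R_n=Z_{\tau_n}\cdot R$ we have $\E_R[Z_T]\ge R_n(\tau_n=T)$, and hence
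\begin{equation}\label{loc}
R_n(\tau_n<T)\to0\quad\Longrightarrow\quad Z\text{ is a martingale}.
\end{equation}
Conversely, by martingale representation \cite[III.4.34 and II.1.33]{JS}, the density process of any $\QQ\sim\PP$ is an $\F_0$-measurable variable times such a $Z$, with $R=\PP$, $\zeta>0$ and $K_T<\infty$ a.s.

We need two facts about symmetric infinitely divisible laws without Gaussian part.
\begin{enumerate}[(F1)]
\item Let $\xi$ have such a law on $\R^{\mathbb T}$, with $\mathbb T$ countable and L\'evy measure $\Pi$. Let $q:\R^{\mathbb T}\to[0,\infty]$ be a lower semicontinuous seminorm with $q(\xi)<\infty$ a.s. Then $\Pi(q\ge r)<\infty$ for some $r>0$. If $\Pi(q\ge r)=0$ for some $r$, then $\E[q(\xi)]<\infty$. See \cite[Lemmas~2.1 and~2.2]{RS} and \cite[Lemma~5.1]{BR13}.
\item If $\xi$ is real-valued and $\E|\xi|\le m$, then $\int\Phi\,d\Pi$ is bounded by a constant depending only on $m$. See \cite{MR}.
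\end{enumerate}

Finally, we state what we use from \cite{BR13,BR16}. Put $\tilde\varphi(u)=\varphi(u^+)$ and
\begin{equation}\label{A}
g_t(s)=\tilde\varphi(t-s)-\tilde\varphi(-s),\qquad A_t=\int g_t\,dL=X_t-X_0-\varphi(0)L_t,\quad t\geq 0 .
\end{equation}

\begin{lemma}[Basse-O'Connor and Rosi\'nski]\label{lem:BR}
If $(X_t)_{t\in[0,T]}$ is a semimartingale, then $\varphi$ has a c\`adl\`ag version, and for this version $A$ is predictable, c\`adl\`ag and of finite variation on compact subsets of $\R_+$. If in addition $L$ has unbounded variation, then $\varphi$ is absolutely continuous and $c\|\varphi'\|_2^2<\infty$.
\end{lemma}

\begin{proof}
By stationarity $X$ is a semimartingale on each $[jT,(j+1)T]$, hence on $\R_+$. By \cite[Remark~3.2]{BR16} there is a kernel $\phi(t,s)$, c\`adl\`ag in $t$, which for each $t$ equals $\varphi(t-s)$ for a.e.\ $s\le t$. By Fubini's theorem, $\phi(s+\cdot,s)$ is a c\`adl\`ag version of $\varphi$ for a.e.\ $s>0$. The statement on $A$ is now \cite[Theorem~3.1]{BR16}. The last statement is \cite[Theorem~3.3]{BR13} applied to $A$.
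\end{proof}

\section{Proofs}\label{sec:proofs}

In this section $C$ is a finite constant that may change from line to line. When $\varphi$ is absolutely continuous we write
\[
k=\varphi'\1_{[0,\infty)},\qquad\kappa_n=\int_n^{n+1}|k(u)|\,du\quad(n\in\mathbb Z),\qquad f_t(s,x)=xk(t-s).
\]
Once \eqref{K} is known to hold, we normalize $\varphi(0)=1$, so that this agrees with the earlier use of $k$. Scaling does not affect the finiteness of $\N_\Phi$, because $\Phi(2y)\le4\Phi(y)$.

\begin{lemma}\label{lem:nec}
If $\varphi$ is absolutely continuous and $A$ has finite variation on $[0,2]$, then $\N_\Phi(k)<\infty$.
\end{lemma}

\begin{proof}
Let $\mathbb T$ be the set of rationals in $[0,2]$ and let $q$ be the total variation along $\mathbb T$. Define $A'$ like $A$, with the same $B$ and an independent copy $\mu'$ of $\mu$. Then $A-A'$ is symmetric and infinitely divisible without Gaussian part. Its L\'evy measure is the symmetrized image of $\nu$ under $\xi(s,x)=(xg_t(s))_{t\in\mathbb T}$, and
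\[
q(\xi(s,x))=|x|\int_{-s}^{2-s}|k(u)|\,du<\infty .
\]
By (F1), $\nu(q(\xi)\ge r)<\infty$ for some $r>0$. Since $q(\xi(s,x))\ge|x|\kappa_n$ for $s\in(-n,1-n)$, it follows that $\sum_nF(|x|\kappa_n\ge r)<\infty$. Thus the sets
\[
E_n=\{x:|x|\kappa_j\ge r\text{ for some $j$ with }|j-n|\le2\}
\]
satisfy $\sum_nF(E_n)<\infty$.

Remove from $A-A'$ the contributions of the finitely many atoms of $\mu$ and $\mu'$ in $\{q(\xi)\ge5r\}$, and call the result $\hat A$. By (F1), $\E[q(\hat A)]<\infty$. Expected variation is additive over adjacent intervals. Repeated bisection of $[0,2]$ therefore gives nested intervals $[t_j',t_j'']$, shrinking to a point $t$, with
\[
\E|\hat A_{t_j''}-\hat A_{t_j'}|\le(t_j''-t_j')\,\E[q(\hat A)] .
\]
For a.e.\ $s$ we have $(g_{t_j''}(s)-g_{t_j'}(s))/(t_j''-t_j')\to k(t-s)$. So (F2) and Fatou's lemma give
\[
\int\Phi(f_t)\1_{\{q(\xi)<5r\}}\,d\nu<\infty .
\]
If $t-s\in[n,n+1]$, then $[-s,2-s]\subseteq[n-2,n+3]$, and hence $q(\xi(s,x))<5r$ for $x\notin E_n$. Consequently $\N_\Phi(k)$ is at most the last integral plus $\sum_nF(E_n)$.
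\end{proof}

The next lemma explains the form of $\N_\Psi$: its finiteness allows us to create moments by an equivalent change of measure.

\begin{lemma}\label{lem:temper}
Let $\Psi\geq\Phi$ be Borel with $\Psi(0)=0$, and let $k$ be a Borel function vanishing on $(-\infty,0)$. Suppose that $\N_\Psi(k)<\infty$ and that $p_n(x)=\int_n^{n+1}\Psi(xk(u))du$ is finite for all $n$ and $F$-a.e.\ $x$. Then there is $\PP_1\sim\PP$ under which $B$ keeps its law and $\mu$ is an independent Poisson random measure with intensity $\nu_1=\rho\nu$, where $0<\rho\le1$, $\nu(\rho\ne1)<\infty$ and
\begin{equation}\label{temper}
\sup_{t\in[0,T]}\int\Psi(f_t)\,d\nu_1<\infty .
\end{equation}
Moreover, $\nu_1=ds\,F_1(dx)$ on $(0,T]\times\R$, with $\int x^2F_1(dx)<\infty$.
\end{lemma}

\begin{proof}
Let $N=\lceil T\rceil$. Put $\sigma_j=p_j+\dots+p_{j+N}$ for $j\ge0$, and $\sigma_{-1}(x)=x^2+\sigma_0(x)$. Since $y\mapsto1\wedge y$ is subadditive,
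\[
\Sigma:=\sum_{j\ge-1}\int(1\wedge\sigma_j)\,dF<\infty .
\]
Set $\rho(s,x)=1/(1\vee\sigma_j(x))$ for $s\in(-j-1,-j]$ and $j\ge0$. Use the same formula with $j=-1$ for $s\in(0,T]$, and put $\rho=1$ for $s>T$. Then $\rho>0$ $\nu$-a.e.\ and $\nu(\rho\ne1)\le N\Sigma$. For $t\in[0,T]$, the integral of $s\mapsto\Psi(f_t(s,x))$ over the $j$th time interval is at most $\sigma_j(x)$. Hence the supremum in \eqref{temper} is at most $\Sigma$, and so is $\int x^2F_1(dx)$. Finally, take $d\PP_1/d\PP=e^{\int(1-\rho)d\nu}\prod\rho(s,x)$, where the product runs over the atoms of $\mu$.
\end{proof}

For $\Psi=\Phi$ and locally integrable $k$, the finiteness of $p_n$ is automatic. We write $\E_1$ for expectation under $\PP_1$.

\begin{lemma}\label{lem:drift}
Let $\varphi$ be absolutely continuous with $c\|k\|_2^2+\N_\Phi(k)<\infty$. Then, for some constant $\gamma$, the stationary process $Y_t=\gamma+\int k(t-s)dB_s+I(f_t)$ has a predictable version with locally integrable paths, and
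\begin{equation}\label{decomp}
X_t=X_0+\varphi(0)L_t+\int_0^tY_u\,du .
\end{equation}
For any $\PP_1$ as in Lemma~\ref{lem:temper}, there is a bounded Borel function $a$ on $[0,T]$ with
\begin{equation}\label{Y1}
Y_t=a(t)+\int k(t-s)\,dB_s+\int f_t\,d(\mu-\nu_1).
\end{equation}
\end{lemma}

\begin{proof}
Lemma~\ref{lem:temper} shows that $\int(1\wedge f_t^2)d\nu<\infty$, so $Y^0_t=\int k(t-s)dB_s+I(f_t)$ is well defined. We have
\[
I(f_t)=\int f_t\,d(\mu-\nu_1)+\int(\rho f_t-\chi(f_t))\,d\nu,\qquad|\rho f_t-\chi(f_t)|\le\rho\,\Phi(f_t)+\1_{\{\rho\ne1\}} .
\]
This gives \eqref{Y1}, and $\sup_{t\le T}\E_1|Y^0_t|<\infty$ by \eqref{L1}. As $Y_t^0$ is $\F_{t-}$-measurable, the predictable projection of a measurable version is a predictable version.

The families $\chi(f_u)$ and $f_u-\chi(f_u)$, $u\in[0,T]$, are bounded in $L^2(\nu_1)$ and $L^1(\nu_1)$ respectively, so the stochastic Fubini theorem applies under $\PP_1$. Since $\int_0^tk(u-s)du=g_t(s)$, it shows that $\gamma(t)=A_t-\int_0^tY_u^0du$ is a deterministic Borel function of $t$. This holds for all $t\ge0$, because $T$ is arbitrary. Shifting the noise gives $\gamma(t+u)-\gamma(u)=\gamma(t)$. Hence $\gamma(t)=\gamma t$ for a constant $\gamma$, and \eqref{decomp} follows from \eqref{A}.
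\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:semi}]
Necessity follows from Lemmas~\ref{lem:BR} and~\ref{lem:nec}, and sufficiency from Lemma~\ref{lem:drift}.
\end{proof}

We now prepare the construction of martingale measures. Assume \eqref{K} with $\varphi(0)=1$, fix $\PP_1$ as in Lemma~\ref{lem:temper}, and let $D_t=Y_t+\E_1[L_T]/T$ be the drift of $X$ under $\PP_1$. By \eqref{Y1},
\[
D_t=U_t+\int_0^tk(t-s)\,dB_s+f_t*(\mu-\nu_1)_T ,
\]
where $U_t$ is $\F_0$-measurable and $\sup_{t\le T}\E_1[|U_t|+|D_t|]<\infty$. Call a tilt $R$ of $\PP_1$ by $(\beta,\zeta)$ \emph{moderate} if
\begin{equation}\label{moderate}
c|\beta_t|+\int|x|\,|\zeta(t,x)-1|\,F_1(dx)\le C(1+|D_t|),
\end{equation}
and then put $v_t=c\beta_t+\int x(\zeta(t,x)-1)F_1(dx)$. For each $t$, the variable $(|k|\star(1+|D|))(t)$ is $\PP_1$-integrable, hence a.s.\ finite. We may therefore change compensators to obtain, a.s.\ for each $t\in[0,T]$,
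\begin{align}
X_t&=X_0+B^R_t+x*(\mu-\nu^R)_t+\int_0^t(D_s+v_s)\,ds,\label{XR}\\
D_t&=V^R_t+(k\star v)(t),\qquad V^R_t=U_t+\int_0^tk(t-s)\,dB^R_s+f_t*(\mu-\nu^R)_T .\label{volterra}
\end{align}
We always use the measurable version $D-k\star v$ of $V^R$.

\begin{lemma}\label{lem:add}
Let $R$ be a moderate tilt of $\PP_1$ by $(\beta,\zeta_0)$ with $\zeta_0\le1$, and let $d=D+v$. Suppose that $F((0,\infty))>0$, and that either $F((-\infty,0))>0$ or $d\le0$ a.e. Then there is an EMM under which $X$ is a square integrable martingale.
\end{lemma}

\begin{proof}
Choose bounded functions $\pi_+,\pi_-\ge0$, compactly supported in $(0,\infty)$ and $(-\infty,0)$ respectively, with $\int|x|\pi_\pm(x)F_1(dx)=1$. If there are no negative jumps, take $\pi_-=0$ instead. Put
\[
\zeta(t,x)=\zeta_0(t,x)+d_t^-\pi_+(x)+d_t^+\pi_-(x),
\]
so that $\int x(\zeta-\zeta_0)F_1(dx)=-d_t$ a.e. We show that $R$ can be tilted by $(0,\zeta/\zeta_0)$.

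Since $\Phi(\zeta/\zeta_0-1)\zeta_0\le\zeta-\zeta_0$, the cost satisfies $K_t\le C\int_0^t(1+|D_s|)ds$. So $K_T<\infty$ a.s., and $K$ is bounded up to the time
\[
\tau_n=\inf\Big\{t:\int_0^t|D_s|\,ds\ge n\Big\}\wedge T .
\]
The stopped measures $R_n$ in \eqref{loc} are moderate tilts of $\PP_1$, with a constant in \eqref{moderate} that does not depend on $n$. Let $e_n(t)=\E_{R_n}[|D_t|\1_{\{t\le\tau_n\}}]$, and note that $\int_0^Te_n(t)dt\le n$. From $\zeta_0\le1$, \eqref{temper} and $\Phi(f_t)\le|f_t|$ we get
\[
\E_{R_n}\big[\Phi(f_t)*\nu^{R_n}_{\tau_n}\big]\le C+C\,(|k|\star(1+e_n))(t).
\]
On $\{t\le\tau_n\}$ the integrals in \eqref{volterra} may be stopped at $\tau_n$. Using \eqref{L1}, \eqref{moderate} and $R_n=\PP_1$ on $\F_0$, we obtain
\[
e_n\le C+C\,|k|\star e_n\quad\text{on }[0,T],
\]
with $C$ independent of $n$. Choose $\lambda>0$ with $C\int_0^Te^{-\lambda u}|k(u)|du\le1/2$. Multiplying by $e^{-\lambda t}$ and integrating gives $\int_0^Te^{-\lambda t}e_n(t)dt\le2CT$. Thus
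\begin{equation}\label{unif}
\sup_n\E_{R_n}\int_0^{\tau_n}|D_t|\,dt<\infty .
\end{equation}
By Markov's inequality $R_n(\tau_n<T)\to0$, so by \eqref{loc} the tilt $\QQ$ exists.

By \eqref{XR}, $X-X_0=B^\QQ+x*(\mu-\nu^\QQ)$. Since $\QQ=R_n$ on $\F_{\tau_n}$, the bound \eqref{unif} yields $\E_\QQ\int_0^T|D_t|dt<\infty$, and hence $\E_\QQ[x^2*\nu^\QQ_T]<\infty$. So $X-X_0$ is a square integrable $\QQ$-martingale. This remains true after multiplying the density by the bounded $\F_0$-measurable factor $e^{-|X_0|}/\E_\QQ[e^{-|X_0|}]$, which also makes $X_0$ square integrable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (ii) is Lemma~\ref{lem:add} with $\Psi=\Phi$ and $R=\PP_1$.

For (i), let $\QQ$ be an EMM. Then $X$ is a semimartingale, Lemma~\ref{lem:BR} applies, and $\varphi(0)L+A$ is a $\QQ$-local martingale. If $\varphi(0)=0$, then $A$ is a predictable local martingale of finite variation, so it vanishes on $[0,T]$. As $L$ is non-deterministic, $g_t=0$ a.e.\ for each $t\le T$. By right-continuity $\tilde\varphi$ is then constant, so $\varphi\equiv0$, which is excluded. Hence $\varphi(0)\ne0$.

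It follows that $L$ is a special $\QQ$-semimartingale with predictable part $-A/\varphi(0)$. By Girsanov's theorem its $\QQ$-characteristics are absolutely continuous in time, and therefore so is $A$ on $[0,T]$, see \cite[II.2.29]{JS}.

We claim that $\varphi$ is absolutely continuous. By Lemma~\ref{lem:BR} we may assume $F\ne0$. Let $0<\nu(E)<\infty$ and write $A_t=A^E_t+\int_Exg_t(s)\mu(ds,dx)$. The process $A^E$ is independent of the restriction of $\mu$ to $E$. Conditioning on $\mu(E)=0$ shows that $A^E$ is a.s.\ absolutely continuous on $[0,T]$. Conditioning on $\mu(E)=1$ then shows the same for $t\mapsto xg_t(s)$, for $\nu$-a.e.\ $(s,x)\in E$. As $E$ is arbitrary, $\tilde\varphi$ is absolutely continuous on $[-s,T-s]$ for a.e.\ $s$, which proves the claim. Lemmas~\ref{lem:BR} and~\ref{lem:nec} now give \eqref{K}.
\end{proof}

In the one-sided case we use the function $\ell(z)=z\log z-z+1$. For $z\in(0,1]$ and $y\ge0$ it satisfies
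\begin{equation}\label{ell}
\tfrac12(1-z)^2\le\ell(z)\le(1-z)^2,\qquad y(1-z)\le(e^{-y}-1+y)+\ell(z).
\end{equation}
The EMM is built in two stages. An Esscher transform with a predictable parameter (cf.\ \cite{KS}) first makes the drift nonpositive. Lemma~\ref{lem:add} then removes what is left.

\begin{proof}[Proof of Theorem~\ref{thm:UV}]
By Theorem~\ref{thm:main}(i) we may assume \eqref{K} and $\varphi(0)=1$. Steps 1 and 2 prove necessity in (i), and Steps 3 and 4 prove sufficiency in (i) and (ii).

\emph{Step 1: a pathwise necessary condition.} Let $\QQ$ be an EMM with parameters $(\beta,\zeta)$ relative to $\PP$. The $\QQ$-drift of \eqref{decomp} vanishes and jumps larger than $1$ contribute a nonnegative amount to it. So a.e.\ on $\Omega\times[0,T]$,
\[
Y_t+b\le-c\beta_t+\int_{(0,1]}x(1-\zeta(t,x)\wedge1)\,F(dx).
\]
Multiply by $\theta\ge0$ and use \eqref{ell} together with $-\theta\beta_t\le(\theta^2+\beta_t^2)/2$. This gives
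\[
\theta(Y_t+b)-\psi(\theta)\le c\beta_t^2+\int\Phi(\zeta(t,x)-1)F(dx).
\]
Taking the supremum over $\theta$ and integrating, we get $\int_0^TH(Y_t+b)dt\le K_T<\infty$ a.s. By stationarity and \eqref{S},
\begin{equation}\label{path}
\int_0^2H(Y_t+y)\,dt<\infty\quad\text{a.s., for every }y\in\R .
\end{equation}

\emph{Step 2: \eqref{path} implies \eqref{H}.} Put
\[
\eta_t=H(f_t)\1_{\{f_t>1\}},\qquad h=\int_0^2\eta_t\,dt,\qquad Y_t'=Y_t-\int f_t\1_{\{f_t>1\}}d\mu .
\]
For each $t$, the variable $Y_t'$ is independent of the restriction of $\mu$ to $\{f_t>1\}$. Its law does not depend on $t$, so we may choose $y$ with $\PP(Y'_t\ge-y)\ge1/2$ for all $t$. Since $H$ is superadditive on $\R_+$,
\[
\Theta:=\int_0^2\1_{\{Y_t'\ge-y\}}\Big(\int\eta_t\,d\mu\Big)dt\le\int_0^2H(Y_t+y)\,dt<\infty\quad\text{a.s.}
\]
We claim that $\int(1\wedge(h/\lambda))\,d\nu\to0$ as $\lambda\to\infty$. If not, this integral exceeds some $\varepsilon\in(0,1)$ for every $\lambda>0$. Fix $\lambda$. By monotone convergence there is a bounded measurable $\eta'$, with $0\le\eta_t'\le\eta_t$ and vanishing outside a fixed set of finite $\nu$-measure, such that $h'=\int_0^2\eta'_tdt$ satisfies $\int(1\wedge(h'/\lambda))d\nu>\varepsilon$. A suitable multiple $w_t$ of $\eta_t'/(\lambda\vee h')$ then satisfies
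\[
0\le w_t\le\eta_t/\lambda,\qquad\bar w:=\int_0^2w_t\,dt\le1,\qquad\int\bar w\,d\nu=\varepsilon .
\]
Define $\Theta_w$ like $\Theta$, with $w$ in place of $\eta$. The independence noted above gives $\E[\Theta_w]\ge\varepsilon/2$. Also $\Theta_w\le\int\bar w\,d\mu$, so $\E[\Theta_w^2]\le\varepsilon+\varepsilon^2\le2\varepsilon$. By the Paley--Zygmund inequality,
\[
\PP(\Theta\ge\lambda\varepsilon/4)\ge\PP(\Theta_w\ge\varepsilon/4)\ge\varepsilon/32 .
\]
As $\lambda$ is arbitrary, this contradicts $\Theta<\infty$ and proves the claim.

Hence $h<\infty$ $\nu$-a.e.\ and $\int(1\wedge h)d\nu<\infty$. For $s\in(-n,1-n)$ we have
\[
h(s,x)\ge\int_n^{n+1}H(xk(u))\1_{\{xk(u)>1\}}du .
\]
Since $H\le C\Phi$ on $(-\infty,1]$ and $\N_\Phi(k)<\infty$, condition \eqref{H} follows.

\emph{Step 3: a tightness estimate.} In case (i), assume \eqref{H} and apply Lemma~\ref{lem:temper} with $\Psi=\Phi+H$. In case (ii), apply it with $\Psi=\Phi$ to the kernel $|k|+|k'|$, where $k'=\varphi''\1_{[0,\infty)}$. Then \eqref{temper} holds for both $k$ and $k'$. Let
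\[
\psi_1(\theta)=\frac{c\theta^2}2+\int(e^{-\theta x}-1+\theta x)F_1(dx),\qquad H_1(y)=\sup_{\theta\ge0}\{\theta y-\psi_1(\theta)\}.
\]
The signed measure $F_1-\1_{(0,1]}F$ is finite and has a finite first moment $m_0$. Hence $\psi_1(\theta)-\psi(\theta)-m_0\theta$ is bounded, and so is $H_1(y)-H(y-m_0)$. In particular $H_1$ is finite, and $1+H_1\asymp G$ in case (i).

Let $r=\sum_{j\ge1}|k|^{\star j}$ be the resolvent of $|k|$ on $[0,T]$. The series converges in $L^1([0,T])$, since $\int_0^Te^{-\lambda u}|k(u)|du<1$ for large $\lambda$. From $e^{-y}-1+y\le\Phi(y)$ for $y\geq0$ and \eqref{temper} we get $\int_0^T\psi_1(|k|)du<\infty$. Moreover, $\psi_1(l\theta)\le l^2\psi_1(\theta)$ for $l\ge1$. Now $r$ is the convolution of $|k|$ with the measure $\delta_0+r(u)du$, whose mass is $l=1+\int_0^Tr\,du$. Jensen's inequality therefore gives
\begin{equation}\label{res}
\int_0^T\psi_1(r(u))\,du\le\int_0^T\psi_1(l|k(u)|)\,du<\infty .
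\end{equation}

Let $\mathscr R$ be the set of moderate tilts of $\PP_1$ with $\zeta\le1$. For $R\in\mathscr R$ write $V=V^R$ and
\[
\Xi^R=\int_0^TH_1\big(V_t^++(r\star V^+)(t)\big)\,dt .
\]
We claim that
\begin{equation}\label{tight}
\lim_{n\to\infty}\sup_{R\in\mathscr R}R(\Xi^R\ge n)=0 .
\end{equation}
Extend $B^R$ and $\nu^R$ to times $s\le0$ by $B$ and $\nu_1$. Then $\nu^R\le\nu_1$, and by \eqref{Y1} there is a bounded deterministic function $a_1$ with
\[
V_t=a_1(t)+\int k(t-s)\,dB^R_s+\int f_t\,d(\mu-\nu^R),
\]
the integrals being over $(-\infty,T]$. The constants below do not depend on $t$ or $R$.

In case (i), \eqref{temper} gives $V_t\le C+M+\int f_t\1_{\{f_t>1\}}d\mu$, where
\[
M=\int k(t-s)\,dB_s^R+\int\chi(f_t)\,d(\mu-\nu^R).
\]
By \eqref{S}, $G(y)\le C(1+e^{\lambda_0y})$ for some $\lambda_0>0$, and
\[
G(V_t)\le C(1+e^{\lambda_0M})\,P,\qquad P=\prod C_0G(f_t(s,x)),
\]
where the product runs over the atoms of $\mu$ in $\{f_t>1\}$. For $\lambda\in\{0,\lambda_0\}$ put
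\[
\Delta=\frac{c\lambda^2\|k\|_2^2}2+\int\Big[e^{\lambda\chi(f_t)}-1-\lambda\chi(f_t)+(C_0G(f_t)-1)\1_{\{f_t>1\}}\Big]d\nu^R .
\]
The variable $e^{\lambda M-\Delta}P$ is the product of an $\F_0$-measurable variable of mean one and the terminal value of a positive stochastic exponential of an $R$-local martingale. Its $R$-mean is therefore at most one. The integrand in $\Delta$ lies between $0$ and $C\Psi(f_t)$, so $\Delta\le C$ by \eqref{temper}. Hence $\Upsilon=\int_0^TG(V_t)dt$ satisfies $\E_R[\Upsilon]\le C$. Young's inequality $\theta y\le\psi_1(\theta)+H_1(y)$ and \eqref{res} give $r\star V^+\le C(1+\Upsilon)$ on $[0,T]$. By \eqref{S}, $\Xi^R\le C\,G(C(1+\Upsilon))\,\Upsilon$, and \eqref{tight} follows from Markov's inequality.

In case (ii), we have $k(t-s)=k(-s)+k(0)\1_{(0,t]}(s)+\int_0^tk'(u-s)du$. The stochastic Fubini theorem gives
\[
V_t-a_1(t)=V_0-a_1(0)+k(0)\big(B_t^R+x*(\mu-\nu^R)_t\big)+\int_0^tV_u'\,du,
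\]
where $V'$ is defined like $V-a_1$ with $k'$ in place of $k$. By \eqref{L1} and Doob's inequality, $\E_R[\esssup_{t\le T}|V_t|]\le C$. Since $\Xi^R\le TH_1(l\esssup_{t\le T}|V_t|)$, we again obtain \eqref{tight}.

\emph{Step 4: the change of measure.} The function $\psi_1'$ is an increasing bijection of $\R_+$. Put
\[
\theta_t=(\psi_1')^{-1}(D_t^+),\qquad\beta_t=-\theta_t,\qquad\zeta_0(t,x)=e^{-\theta_tx}.
\]
Then $v_t=-D_t^+$, and the left side of \eqref{moderate} equals $D_t^+$. By \eqref{ell}, the cost relative to $\PP_1$ has derivative at most
\[
c\theta_t^2+2\int\ell(e^{-\theta_tx})F_1(dx)=2\big(\theta_t\psi_1'(\theta_t)-\psi_1(\theta_t)\big)=2H_1(D_t).
\]
Taking $R=\PP_1$ in \eqref{tight}, for which $V=D$, shows that $K_T<\infty$ a.s. Let $\tau_n=\inf\{t:\int_0^tH_1(D_s)ds\ge n\}\wedge T$. The stopped measures $R_n$ belong to $\mathscr R$. With $V=V^{R_n}$, equation \eqref{volterra} gives $D^+\le V^++|k|\star D^+$. As $D$ has integrable paths, iteration yields $D^+\le V^++r\star V^+$ a.e. Therefore
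\[
R_n(\tau_n<T)\le R_n(\Xi^{R_n}\ge n)\to0 .
\]
By \eqref{loc}, the tilt of $\PP_1$ by $(\beta,\zeta_0)$ exists. Under it $X$ has drift $D+v=-D^-\le0$, and Lemma~\ref{lem:add} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BV}]
Again we may assume \eqref{K} and $\varphi(0)=1$. Write $L_t=b_0t+S_t$, where $S$ is a driftless subordinator.

We first identify the drift of $X$ when $k\le0$ a.e. Then $\varphi$ is nonincreasing. The existence of \eqref{MA} requires $\int_0^\infty\!\int(1\wedge(x\varphi(u))^2)F(dx)du<\infty$, so $\varphi(\infty)=0$. Restrict the integrals defining $X_t-X_0$ to $s>-n$. The drift of $L$ contributes $b_0\int_n^{n+t}\varphi(u)du$, which tends to $0$. Applying Tonelli's theorem to the jump part and letting $n\to\infty$, we get
\begin{equation}\label{Gamma}
X_t=X_0+S_t-\int_0^t\Gamma_u\,du,\qquad\Gamma_u=\int_{-\infty}^u|k(u-s)|\,dS_s .
\end{equation}

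\emph{Necessity.} Under an EMM, \eqref{decomp} gives $Y_t+b_0=-\int x\zeta(t,x)F(dx)<0$ a.e. By stationarity $Y_0+b_0<0$ a.s. An infinitely divisible law that is bounded above has no L\'evy mass on $(0,\infty)$, so $k\le0$ a.e. Comparing \eqref{decomp} and \eqref{Gamma} now gives $\Gamma_0>0$ a.s. Since $\PP(\Gamma_0=0)=\exp\{-F(\R)\mathrm{Leb}(k<0)\}$, we obtain \eqref{M}.

\emph{Sufficiency.} Choose $\varepsilon,\delta>0$ and a set $E\subseteq(\delta,\infty)$ of Lebesgue measure $\lambda\in(0,\infty)$ such that $k\le-\varepsilon$ a.e.\ on $E$. Under (b), take $E$ to be an interval. Consider the delayed process
\[
W_t=\int_{(-\infty,t-\delta)}|k(t-s)|\,dS_s\le\Gamma_t .
\]
By \eqref{M}, $W_t>0$ a.s.\ for each $t$. We claim that
\begin{equation}\label{JW}
\int_0^TJ(W_t)\,dt<\infty\quad\text{a.s.}
\end{equation}
If $F(\R)<\infty$, this holds because $J$ is bounded. If $F(\R)=\infty$ and (b) holds, then $S$ is strictly increasing, so $W$ is a.s.\ essentially bounded away from $0$ on $[0,T]$. Under (a), we use Chernoff's bound $\PP(S_\lambda\le\lambda z)\le e^{-\lambda J(z)}$. As $J$ is nonincreasing, it implies $\PP(J(S_\lambda/\lambda)\ge y)\le e^{-\lambda y}$ for $y\geq0$, so $\E[J(S_\lambda/\lambda)]<\infty$. Since $W_t$ stochastically dominates $\varepsilon S_\lambda$, assumption (a) gives $\E[J(W_t)]\le\E[J(\varepsilon S_\lambda)]<\infty$. This proves \eqref{JW}.

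Take $\PP_1$ from Lemma~\ref{lem:temper} with $\Psi=\Phi$, and let $\Lambda_1(\theta)=\int(1-e^{-\theta x})F_1(dx)$, so that $\Lambda_1\le\Lambda$. The derivative $\Lambda_1'$ decreases from $m_1=\int xF_1(dx)<\infty$ to $0$. Put $\theta_t=(\Lambda_1')^{-1}(W_t\wedge m_1)$, with $\theta_t=0$ on the null set where $W_t=0$, and let $\zeta_0(t,x)=e^{-\theta_tx}$. By \eqref{ell}, the cost of $(0,\zeta_0)$ has derivative at most
\[
2\big(\Lambda_1(\theta_t)-\theta_t\Lambda_1'(\theta_t)\big)\le2J(W_t),
\]
so $K_T<\infty$ a.s.

Let $t_j=(j\delta)\wedge T$. On $(t_j,t_{j+1}]$ the process $\theta$ is $\F_{t_j}$-measurable, and hence so is $K_{t_{j+1}}-K_{t_j}$. Apply the bounded cost criterion to the function that equals $\zeta_0$ on $\{K_{t_{j+1}}-K_{t_j}\le n\}\times(t_j,t_{j+1}]$ and $1$ elsewhere. Letting $n\to\infty$ gives $\E_1[Z_{t_{j+1}}/Z_{t_j}\mid\F_{t_j}]=1$. Hence $Z$ is a martingale.

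The resulting tilt is moderate, because $\int x(1-\zeta_0)F_1(dx)\le m_1$. By \eqref{Gamma}, the drift of $X$ under it is $W_t\wedge m_1-\Gamma_t\le0$ a.e. Lemma~\ref{lem:add} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:OU}]
The existence of \eqref{MA} implies $\sum_n\int(1\wedge x^2e^{-2\lambda n})F(dx)<\infty$. Since $1\wedge\Phi(y)=1\wedge y^2$, both $\N_\Phi(\varphi')$ and $\N_\Phi(\varphi'')$ are finite. Moreover, $\varphi'$ is continuous and strictly negative. Depending on $L$, apply Theorem~\ref{thm:main}, Theorem~\ref{thm:UV}(ii), Theorem~\ref{thm:BV}(b) or, when $F=0$, Cheridito's theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:stable}]
Let $p_n(x)=\int_n^{n+1}\Phi(xk(u))du$. Terms with $\kappa_n=0$ vanish and are omitted, here and in the statement. From $|x|\kappa_n-1\le p_n(x)\le|x|\kappa_n$ we get
\[
1\wedge p_n(x)\asymp p_n(x)\1_{\{|x|\kappa_n\le2\}}+\1_{\{|x|\kappa_n>2\}} .
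\]
So the $n$th term of $\N_\Phi(k)$ is comparable to
\[
\kappa_n^\alpha\int_n^{n+1}\omega\big(|k(u)|/\kappa_n\big)\,du,\qquad\omega(y)=1+\int_0^2\Phi(xy)x^{-1-\alpha}dx .
\]
Here $\omega(y)$ is comparable to $1+y^\alpha$, $1+y\log(e+y)$ or $1+y$, according as $\alpha>1$, $\alpha=1$ or $\alpha<1$. As $|k|/\kappa_n$ has integral one over $[n,n+1]$, the first column of conditions is equivalent to $\N_\Phi(k)<\infty$. Theorem~\ref{thm:main} settles the two-sided case.

Now assume \eqref{onesided}. For $\alpha<1$ we have $F(\R)=\infty$ and $J(z)=Cz^{-\alpha/(1-\alpha)}$, so Theorem~\ref{thm:BV}(a) applies. For $\alpha\ge1$ we use Theorem~\ref{thm:UV}(i) and Remark~\ref{rem:S}. Given \eqref{K}, condition \eqref{H} is unchanged if $H$ is replaced by any $\tilde H\geq0$ with $\Phi+\tilde H\asymp\Phi+H$.

For $\alpha>1$ take $\tilde H(y)=(y^+)^p$ with $p=\alpha/(\alpha-1)>2$. The $n$th term of $\N_{\tilde H}(k)$ is then a constant multiple of $\|k^+\|_{p,n}^\alpha$.

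For $\alpha=1$ take $\tilde H(y)=e^{y^+/\eta}-1-y^+/\eta$, and write $N_n=\|k^+\|_{\exp,n}/\eta$. The integral $\int_n^{n+1}\tilde H(xk(u))du$ is at most $(xN_n)^2$ when $xN_n\le1$, and it exceeds $1$ otherwise. So the $n$th term of $\N_{\tilde H}(k)$ is comparable to $N_n$. Finally, the second part of \eqref{H} says that $e^{xk}$ is locally integrable for all $x>0$.
\end{proof}

\end{document}
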